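\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Area}{Area}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

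\begin{document}

\title[A short count of $D_4$-fields with monogenic cubic resolvent]{A short count of quartic $D_4$-fields\\ with monogenic cubic resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsang and Xiao found the asymptotic number of classes of maximal dihedral binary quartic forms of bounded conductor, and interpreted it as the number of quartic $D_4$-fields with monogenic cubic resolvent. We give a short proof of their formula, which can be checked by hand and which reduces the error term from $O(X^{3/4}(\log X)^{3/4})$ to $O(X^{3/4})$. We also show that almost every such field comes from exactly two classes of forms, so that for fields the leading constant must be halved.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bhargava \cite{HCL3} attached to every quartic ring at least one cubic ring, called a \emph{cubic resolvent}, and proved that a maximal quartic order has only one. A quartic field is said to \emph{have monogenic cubic resolvent} when the cubic resolvent of its ring of integers is generated as a ring by a single element.

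These fields can be described by binary forms. Let
\[F(x,y)=a_4x^4+a_3x^3y+a_2x^2y^2+a_1xy^3+a_0y^4\]
be integral and irreducible over $\bQ$, let $\theta$ be a root of $F(x,1)$, and put $L_F=\bQ(\theta)$. By Birch--Merriman \cite{BM} and Nakagawa \cite{Nak}, the elements
\[1,\quad a_4\theta,\quad a_4\theta^2+a_3\theta,\quad a_4\theta^3+a_3\theta^2+a_2\theta\]
span an order $Q_F$ of $L_F$ whose discriminant is the discriminant $\Delta(F)$ of $F$. The forms $F\circ U$ with $U\in\GL_2(\bZ)$ make up the \emph{class} of $F$; we call them \emph{equivalent}, and their orders are isomorphic. Wood \cite[Theorem 1.1]{Wood4} proved that an order in a quartic field has a monogenic cubic resolvent if and only if it is isomorphic to some $Q_F$.

\begin{definition}
A quartic field is a \emph{$D_4$-field} if its normal closure has dihedral Galois group of order eight. An irreducible form $F$ is \emph{dihedral} if $L_F$ is a $D_4$-field, and \emph{maximal} if $Q_F$ is the ring of integers of $L_F$.
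\end{definition}

Thus $F\mapsto L_F$ maps the classes of maximal dihedral forms onto the isomorphism classes of $D_4$-fields with monogenic cubic resolvent. This map is not injective.

\begin{example}\label{sign}
The form $F=x^4+2y^4$ is dihedral. It is maximal, since it is Eisenstein at $2$ and $\Delta(F)=2^{11}$. The form $-F$ has the same field and the same order. It is not equivalent to $F$, because it is negative definite.
\end{example}

A $D_4$-field $L$ has a unique quadratic subfield $K$, and its \emph{conductor} is $\cC(L)=\disc(L)/\disc(K)$. Altu\u{g}, Shankar, Varma, and Wilson \cite{ASVW} counted all $D_4$-fields by conductor, and Tsang and Xiao \cite{TX} then treated those with monogenic cubic resolvent. Let $N_{\mathrm{field}}^{(r_2)}(X)$ count, up to isomorphism, the $D_4$-fields $L$ which have monogenic cubic resolvent, $r_2$ complex places, and $|\cC(L)|<X$. Let $N_{\mathrm{form}}^{(r_2)}(X)$ count the classes of maximal forms $F$ for which $L_F$ is such a field. We shall prove:

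\begin{theorem}\label{main}
Put $\fr(0)=1$, $\fr(1)=\sqrt2$, $\fr(2)=1+\sqrt2$, and
\[\kappa(r_2)=\frac{\fr(r_2)}{\zeta(2)}\,\frac{\sqrt2\,\Gamma(1/4)^2}{48\sqrt\pi}\prod_p\left(1-\frac{2p-1}{p^3}\right).\]
Then, for $X\ge2$, we have
\begin{align}
N_{\mathrm{form}}^{(r_2)}(X)&=\kappa(r_2)X^{3/4}\log X+O(X^{3/4}),\label{forms}\\
N_{\mathrm{field}}^{(r_2)}(X)&=\tfrac12\kappa(r_2)X^{3/4}\log X+O(X^{3/4}).\label{fields}
\end{align}
\end{theorem}

Formula \eqref{forms}, with the larger error term $O(X^{3/4}(\log X)^{3/4})$, is the main theorem of Tsang and Xiao \cite[Theorem 1.3]{TX}. We know of no earlier proof other than theirs.

\begin{remark}
In \cite{TX} the two counting functions are identified, and the constant $\kappa(r_2)$ is asserted for both. The identification rests on the bijection stated in \cite[(1.2)]{TX}, which fails by Example \ref{sign}. Wood's correspondence records a generator of the cubic resolvent modulo $\bZ$, and the field does not determine this generator. So the published constant is correct for classes of forms, and \eqref{fields} is the corrected statement for fields. The proportions of the three signatures are unaffected.
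\end{remark}

\subsection{Structure of the argument}

We keep the outline of \cite{TX}. The three families of forms, the coordinates in which the conductor factors, the congruence conditions for maximality, and the idea of fixing the smaller outer coefficient and counting in a plane all come from there. No result of that paper is assumed, and each of its three main steps is replaced by a shorter one.

In Section \ref{sec2} we reduce to the three families. In \cite{TX} this is done by computing lattice determinants and then finding a basis of $Q_F\cap K$ with computer algebra. Here we observe that conjugation over $K$ acts on $\theta$ through a primitive integer matrix, and its Smith normal form shows that this matrix is unimodular when $F$ is maximal. The existence of the matrix, and the three families to which the unimodular case leads, were established with covariants in \cite{TX0}.

In Section \ref{sec3} we decide which forms are maximal. In place of Bhargava's conditions on pairs of ternary quadratic forms we use Dedekind's criterion. A short argument with Kummer theory then determines when two forms give the same field or the same class.

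In Section \ref{sec4} we count. We cut off the cusps at a power of $X$ slightly larger than $X^{1/4}$. The bound $d(n)\ll_\ep n^\ep$ for the divisor function then disposes of the cusps, the tail of the sieve, and the non-dihedral forms in a single lemma. Divisor sums over short intervals or quadratic sequences, and Mahler's theorem on cubic forms, are no longer needed. The areas reduce to Euler's beta integral.

Besides textbook facts and the statements about $Q_F$ recalled above, we use two results.
\begin{enumerate}[(I)]
\item If $F$ is primitive and irreducible, then $\Spec Q_F$ is isomorphic to the closed subscheme $F=0$ of $\bP^1_\bZ$ \cite[Theorems 2.4 and 2.9]{Woodn}.
\item If $S\subset\bR^2$ lies in a square of side $Y$ and is defined by a bounded number of polynomial inequalities of bounded degree, then $\#(S\cap\bZ^2)=\Area(S)+O(Y+1)$ \cite{Dav}.
\end{enumerate}

\section{Involutions and maximal binary quartic forms}\label{sec2}

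For $j=1,2,3$, let $V_j$ be the set of forms
\begin{equation}\label{shape}
F=Af^2+Bfg+Cg^2\qquad(A,B,C\in\bZ),
\end{equation}
where $(f,g)$ is $(x^2,y^2)$, $(x^2+y^2,xy)$, $(x^2-y^2,xy)$, respectively. Comparing coefficients shows that $V_j$ consists of the integral quartic forms with $F\circ M_j=F$, where
\[M_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad M_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad M_3=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.\]
We write $D=B^2-4AC$. The following reduction is \cite[Corollary 2.5]{TX} for dihedral forms.

\begin{theorem}\label{families}
Every maximal dihedral form is equivalent to a form in $V_1$, $V_2$, or $V_3$.
\end{theorem}

\subsection{Dedekind's criterion}

Let $W_p$ be the ring of integers of the unramified quadratic extension of $\bQ_p$.

\begin{definition}
Let $F$ be any integral binary quartic form. A vector $w\in W_p^2\setminus pW_p^2$ is \emph{singular} for $F$ if
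\[F(w)\equiv0\pmod{p^2}\qquad\text{and}\qquad F_x(w)\equiv F_y(w)\equiv0\pmod p.\]
The form $F$ is \emph{regular at $p$} if it is non-zero modulo $p$ and has no singular vector. It is \emph{regular} if this holds at every prime.
\end{definition}

Regularity at $p$ depends only on $F$ modulo $p^2$, and it may be tested after a substitution in $\GL_2(W_p)$ or multiplication by a unit. By Taylor's formula and homogeneity, whether $w$ is singular depends only on its image in $\bP^1(\bF_{p^2})$. This image must be a multiple root of $F$ modulo $p$.

The next lemma is Dedekind's criterion in the form given by Uchida \cite{Uch}; for non-monic polynomials see also \cite{DDS}.

\begin{lemma}\label{dedekind}
An irreducible form $F$ is maximal if and only if it is regular.
\end{lemma}

\begin{proof}
If $F=pG$ with $G$ integral, then $Q_F=\bZ+pQ_G$ is not maximal. So let $F$ be primitive. An order is maximal exactly when its local rings are regular, and above $p$ this can be tested after the unramified base change to $W_p$. By (I), we must examine the subscheme $F=0$ of the regular scheme $\bP^1_{W_p}$. It fails to be regular at a closed point exactly when its local equation lies in the square of the maximal ideal. Such a point is a multiple root of $F$ modulo $p$, so it is defined over $\bF_{p^2}$ because $\deg F=4$. By symmetry we may take it to be the reduction of $(t,1)$ with $t\in W_p$. The condition is then $F(x,1)\in(p,x-t)^2$, which says that $(t,1)$ is singular.
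\end{proof}

\subsection{Proof of Theorem \ref{families}}

Let $F$ be maximal and dihedral, and let $\theta'$ be the conjugate of $\theta$ over the quadratic subfield $K$. The three elements $1$, $\theta+\theta'$, $\theta\theta'$ of $K$ are linearly dependent over $\bQ$, say $t\theta\theta'=r(\theta+\theta')+s$ with $r,s,t\in\bZ$ and $\gcd(r,s,t)=1$. Then $(r,t)\ne(0,0)$ and $\theta'=(r\theta+s)/(t\theta-r)$. Since $\theta'\notin\bQ$, the matrix
\[M=\begin{pmatrix}r&s\\t&-r\end{pmatrix}\]
has $n=|\det M|\neq0$. The form $F\circ M$ vanishes at $(\theta,1)$, so it is a multiple of $F$. Now $M$ has an eigenvector with eigenvalue $\sqrt{-\det M}$ defined over a field of degree at most two, and $F$ cannot vanish at such a vector. Evaluating there gives
\[F\circ M=n^2F.\]

As $M$ is primitive, its Smith normal form gives $M=U\diag(1,n)U'$ with $U,U'\in\GL_2(\bZ)$. Put $G=F\circ U$. Then $G(x,ny)$ is divisible by $n^2$. Hence $n^2$ divides the coefficient of $x^4$ in $G$, and $n$ divides that of $x^3y$. So $(1,0)$ is singular for $G$ at every prime dividing $n$, and Lemma \ref{dedekind} forces $n=1$.

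Thus $F\circ M=F$ and $M^2=\pm I$, and it remains to see that $M$ is conjugate in $\GL_2(\bZ)$ to some $M_j$. If $M^2=-I$, then $\bZ^2$ is a free $\bZ[i]$-module of rank one, which gives $M_3$. If $M^2=I$, choose a basis of $\bZ^2$ with $Me_1=e_1$ and $Me_2=ke_1-e_2$. Adding a multiple of $e_1$ to $e_2$, we may assume $k\in\{0,1\}$. For $k=0$ we get $M_1$, and for $k=1$ the basis $e_2,Me_2$ gives $M_2$. \qed

\subsection{The conductor in diagonal coordinates}

In coordinates $\xi,\eta$ which diagonalize $M_j$, a form $F\in V_j$ becomes
\begin{equation}\label{diagonal}
4F=a\xi^4+2b\xi^2\eta^2+c\eta^4.
\end{equation}
Throughout the paper we write
\[u=ac,\qquad v=b^2-ac.\]
The explicit values are as follows.
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
j&(\xi,\eta)&(a,b,c)&v\\\hline
1&(x,y)&(4A,\ 2B,\ 4C)&4D\\
2&(x+y,\,x-y)/\sqrt2&(4A+2B+C,\ 4A-C,\ 4A-2B+C)&4D\\
3&(x+iy,\,x-iy)/\sqrt2&(4A-C-2Bi,\ 4A+C,\ 4A-C+2Bi)&-4D
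\end{array}\]
The right side of \eqref{diagonal} has discriminant $256uv^2$ as a form in $\xi,\eta$. The discriminant has degree $6$ and weight $12$, and the substitutions have determinants $1,-1,-i$. Therefore $\Delta(F)=uv^2/16=uD^2$ in all three cases.

\begin{lemma}\label{fund}
Let $F\in V_j$. If $D=p^2D'$ with $D'\equiv0$ or $1\pmod4$, then $F$ is not regular at $p$.
\end{lemma}

\begin{proof}
We may assume $F\not\equiv0\pmod p$. Modulo $p$, the quadratic form with coefficients $A,B,C$ is then a unit times the square of a non-zero linear form. After a unimodular change of the pair $(f,g)$ in \eqref{shape}, we have $p\nmid A$, $p\mid B$, and $p\mid C$. In fact $p^2\mid C$. This is clear for odd $p$, and for $p=2$ the alternative would give $D'=(B/2)^2-AC\equiv2$ or $3\pmod 4$. The quadratic form $f$ has a zero in $\bP^1(\bF_{p^2})$, and by \eqref{shape} any lift of this zero is singular for $F$.
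\end{proof}

Suppose that $F\in V_j$ is maximal and dihedral. Then $D$ is not a square, as $F$ is irreducible, and $\sqrt D\in L_F$, as $f(\theta,1)/g(\theta,1)$ is a root of $At^2+Bt+C$. By Lemmas \ref{dedekind} and \ref{fund}, $D$ is a fundamental discriminant. Hence
\begin{equation}\label{conductor}
\disc(K)=D,\qquad\disc(L_F)=uD^2,\qquad|\cC(L_F)|=|uv|/4.
\end{equation}

\section{Criteria for maximality and for isomorphism}\label{sec3}

The family $V_3$ will only contribute to the error term. In the other two families the triple $(a,b,c)$ is integral, and it allows us to treat them together.

\begin{theorem}\label{local}
There is a set $\Sigma\subset\bZ^3$, a union of residue classes modulo $128$ of total density $15/512$, with the following properties.
\begin{enumerate}[(a)]
\item The map $F\mapsto(a,b,c)$ is a bijection from the regular forms in the disjoint union $V_1\sqcup V_2$ to the triples in $\Sigma$ such that
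\begin{equation}\label{sqfree}
\text{none of $a$, $c$, $v$ is divisible by the square of an odd prime.}
\end{equation}
\item Every triple in $\Sigma$ has $ac\ne0$ and $|\ord_2(a/c)|\le1$.
\end{enumerate}
\end{theorem}

\begin{definition}
A triple $(a,b,c)\in\bZ^3$ is \emph{admissible} if it lies in $\Sigma$ and satisfies \eqref{sqfree}. It is \emph{generic} if $0<32|b|<|v|$ and none of $|u|$, $|v|$, $|uv|$ is a square.
\end{definition}

\begin{theorem}\label{rigid}
Let $F$ and $F'$ be the forms attached to generic admissible triples $(a,b,c)$ and $(a',b',c')$.
\begin{enumerate}[(a)]
\item The form $F$ is irreducible, maximal, and dihedral, and $L_F$ is generated by a root of $at^4+2bt^2+c$.
\item We have $L_{F'}\simeq L_F$ if and only if $(a',b',c')$ is $\pm(a,b,c)$ or $\pm(c,b,a)$.
\item The form $F'$ is equivalent to $F$ if and only if $(a',b',c')$ is $(a,b,c)$ or $(c,b,a)$.
\end{enumerate}
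\end{theorem}

The conditions in Theorem \ref{local} correspond to \cite[Theorems 4.1 and 4.2]{TX}. The Galois-theoretic part of Theorem \ref{rigid}(a) is the classical test for even quartics; see \cite{KW}.

\subsection{Proof of Theorem \ref{local}}

Let $F\in V_1\sqcup V_2$, and first let $p$ be odd. Since $\sqrt2\in W_p^\times$, we may test regularity on $G=a\xi^4+2b\xi^2\eta^2+c\eta^4$. If $p^2$ divides $a$ or $c$, then $(1,0)$ or $(0,1)$ is singular. If $p^2\mid v$, then Lemma \ref{fund} applies. Conversely, suppose that $F$ is not regular at $p$. If $p\mid F$, then $p^2\mid v$. Otherwise there is a singular vector $(\xi,\eta)$. If $p\mid\eta$ then $p^2\mid a$, and if $p\mid\xi$ then $p^2\mid c$. If $\xi\eta$ is a unit, then the identities
\[G_\xi=4\xi(a\xi^2+b\eta^2),\qquad aG=(a\xi^2+b\eta^2)^2-v\eta^4\]
give $p^2\mid v$. Thus \eqref{sqfree} is equivalent to regularity at all odd primes.

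Now let $p=2$, so that $A,B,C$ must not all be even. Let $\omega\in W_2$ be a primitive cube root of unity. The vectors $(1,0)$, $(0,1)$, $(1,1)$, $(\omega^{\pm1},1)$ represent $\bP^1(\bF_4)$. The form $F$ is regular at $2$ if and only if it is non-zero modulo $4$ at each of these vectors which is a multiple root modulo $2$. The tables list the values to be tested, up to units and conjugation, and the proportion of $(A,B,C)$ in each parity class which pass. We put $\phi=x^2+xy+y^2$.
\[\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c}
V_1:\ (A,B,C)\bmod2&F\bmod 2&\text{values tested}&\text{proportion}\\\hline
(1,0,0)&x^4&C&1/2\\
(0,0,1)&y^4&A&1/2\\
(1,0,1)&(x+y)^4&A+B+C&1/2\\
(0,1,0)&x^2y^2&A,\ \ C&1/4\\
(1,1,0)&x^2(x+y)^2&C,\ \ A+B+C&1/4\\
(0,1,1)&y^2(x+y)^2&A,\ \ A+B+C&1/4\\
(1,1,1)&\phi^2&(A-B)\omega+(C-B)&3/4
\end{array}\]
\[\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c}
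V_2:\ (A,B,C)\bmod2&F\bmod 2&\text{values tested}&\text{proportion}\\\hline
(1,0,0)&(x+y)^4&4A+2B+C&1/2\\
(0,0,1)&x^2y^2&A&1/2\\
(1,0,1)&\phi^2&A-B+C&1/2\\
(0,1,0)&xy(x+y)^2&4A+2B+C&1/2\\
(1,1,0)&(x+y)^2\phi&4A+2B+C&1/2\\
(0,1,1)&xy\phi&\text{none}&1\\
(1,1,1)&(x^5+y^5)/(x+y)&\text{none}&1
\end{array}\]
So the forms regular at $2$ have density $3/8$ in $V_1$ and $9/16$ in $V_2$. Let $\Sigma_1$ and $\Sigma_2$ be their sets of triples, and put $\Sigma=\Sigma_1\cup\Sigma_2$.

On $\Sigma_1$ we have $4\nmid A$ and $4\nmid C$, so $\ord_2a$ and $\ord_2c$ lie in $\{2,3\}$. On $\Sigma_2$, the number $a=4A+2B+C$ is either odd or is tested in the table, and $c\equiv a\pmod4$. So $\ord_2a$ and $\ord_2c$ lie in $\{0,1\}$. This proves (b) and shows that $\Sigma_1$ and $\Sigma_2$ are disjoint.

Both linear maps $(A,B,C)\mapsto(a,b,c)$ have determinant $\pm32$. In particular they are injective, which completes (a). It also follows that they take a class modulo $4$ to a union of classes modulo $128$, and that $\Sigma$ has density $\frac1{32}(\frac38+\frac9{16})=\frac{15}{512}$. \qed

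\subsection{Proof of Theorem \ref{rigid}}

(a) Put $K=\bQ(\sqrt v)$ and $\alpha=(-b+\sqrt v)/a$, and denote conjugation in $K$ by a bar. A rational number $z$ is a square in $K$ if and only if $z$ or $zv$ is a square in $\bQ$. So $\alpha\bar\alpha=u/a^2$ is not a square in $K$. In particular it is not a square in $\bQ$, so $\alpha$ is not a square in $K$. Hence $\bQ(\sqrt\alpha)=K(\sqrt\alpha)$ is a quartic field different from its conjugate $K(\sqrt{\bar\alpha})$. Being non-normal and having a quadratic subfield, it is a $D_4$-field.

Now $\sqrt\alpha$ is a root of $at^4+2bt^2+c$, and by \eqref{diagonal} the form $F$ is a rational multiple of a $\GL_2(\bQ)$-translate of $ax^4+2bx^2y^2+cy^4$. So $F$ is irreducible and $L_F\simeq K(\sqrt\alpha)$. It is maximal by Lemma \ref{dedekind}.

(b) Negating a triple negates the form. Exchanging $a$ and $c$ amounts to the substitution $(x,y)\mapsto(y,x)$ in $V_1$, and to $(x,y)\mapsto(x,-y)$ in $V_2$. These operations preserve admissibility, genericity, and the field.

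Conversely, suppose that $L_{F'}\simeq L_F$. By \eqref{conductor}, the two triples have the same $u$ and $v$, and hence the same $b^2=u+v$. After a negation we may assume $b'=b$. Put $\alpha'=(-b+\sqrt v)/a'$. By Kummer theory, one of $\alpha',\bar\alpha'$ lies in $\alpha K^{\times2}$. Exchanging $a'$ and $c'$ replaces $\alpha'$ by $1/\bar\alpha'$, so we may assume that $\alpha/\alpha'=a'/a$ is a square in $K$. Thus $aa'v$ or $aa'$ is a square in $\bQ$.

In the first case, every odd prime dividing $v$ divides $aa'$, by \eqref{sqfree}. It therefore divides $u$, and so also $b$. Since $v/4$ is a fundamental discriminant, we get $v\mid32b$, contrary to genericity. In the second case, \eqref{sqfree} gives $a'=4^ka$ and $c'=4^{-k}c$ for some $k\in\bZ$. Then $\ord_2(a'/c')=\ord_2(a/c)+4k$, and Theorem \ref{local}(b) forces $k=0$.

(c) By (b) and its proof, it is enough to show that $F$ is not equivalent to $-F$. The classical invariant
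\[J(F)=72a_4a_2a_0+9a_3a_2a_1-27a_4a_1^2-27a_3^2a_0-2a_2^3\]
is unchanged by substitutions of determinant $\pm1$, and $J(-F)=-J(F)$. By \eqref{diagonal} we have $J(4F)=16b(9u-b^2)$. This is non-zero, since $b\neq0$ and $u$ is not a square. \qed

\section{Counting forms and fields by conductor}\label{sec4}

Put
\[T=(4X)^{1/4},\qquad H=T^{16/15}.\]
By \eqref{conductor}, the bound on the conductor reads
\begin{equation}\label{bound}
0<|uv|<T^4.
\end{equation}
Fix $r_2$. Let $\cR$ be the set of $(b,u)\in\bR^2$ which satisfy \eqref{bound} with $v=b^2-u$, and for which $t^4+2bt^2+u$ has exactly $4-2r_2$ real roots. For $a>0$ and $u=ac$, this polynomial has as many real roots as $at^4+2bt^2+c$. The main term of Theorem \ref{main} comes from the following count.

\begin{proposition}\label{count}
Let $q=128$. In each residue class of $\bZ^3$ modulo $q$, the number of triples satisfying \eqref{sqfree} with $0<a<|c|$ and $(b,ac)\in\cR$ is
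\[\frac1{q^3}\prod_{p>2}\left(1-\frac1{p^2}\right)\left(1-\frac{2p-1}{p^3}\right)\cdot\Area(\cR)\log T+O(T^3).\]
\end{proposition}

We call a quantity \emph{negligible} if it is $O_\ep(T^{44/15+\ep})$ for every $\ep>0$. Such a quantity is $O(T^3)$. Note that $T^4/H=H^{11/4}=T^{44/15}$.

\subsection{Forms which contribute to the error term}

Since $u+v=b^2$, condition \eqref{bound} implies
\begin{equation}\label{minmax}
\min(|u|,|v|)\le\ell(b):=\min\left(T^2,\frac{2T^4}{b^2}\right),\qquad\max(|u|,|v|)\le b^2+T^2.
\end{equation}

\begin{lemma}\label{errors}
Among the triples in $\bZ^3$ satisfying \eqref{bound}, the number with any of the following properties is negligible:
\begin{enumerate}[(a)]
\item $|b|>H$;
\item $k^2\mid u$ or $k^2\mid v$ for some integer $k>H^{1/4}$;
\item the triple is not generic.
\end{enumerate}
Moreover, only $O(T^3)$ forms in $V_3$ satisfy \eqref{bound}.
\end{lemma}

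\begin{proof}
A pair $(b,u)$ comes from $2d(|u|)\ll_\ep T^\ep$ triples, so it suffices to count pairs. Given $b$, either of the non-zero integers $u,v$ determines the other. By \eqref{minmax}, the number of pairs in (a) is therefore at most $\sum_{|b|>H}4\ell(b)\ll T^4/H$.

In (b) and (c) we may now assume $|b|\le H$, so that $|u|,|v|\le2H^2$. The number of pairs in (b) is then
\[\ll H\sum_{k>H^{1/4}}\frac{H^2}{k^2}\ll H^{11/4}.\]
For (c), there are $O(H^2)$ pairs for which $b=0$, or $|v|\le32|b|$, or one of $|u|,|v|$ is a square. If $|uv|$ is a square, there are fewer than $T^2$ choices for it and hence $O_\ep(T^{2+\ep})$ for $(u,v)$, and these determine $b$ up to sign.

Finally, a form in $V_3$ is determined by the integer $b$ and the Gaussian integer $a$, which has norm $u$. At most $4d(u)$ Gaussian integers have norm $u$, so the range $|b|>H$ is negligible as in (a). For $|b|\le H$, the bounds \eqref{minmax} confine $a$ to two discs or annuli of area $O(\ell(b))$ and radius $O(H)$. By (II), the total is $\ll\sum_{|b|\le H}(\ell(b)+H)\ll T^3$.
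\end{proof}

\subsection{The area of the region}

\begin{lemma}\label{area}
We have
\[\Area(\cR)=\fr(r_2)\frac{\Gamma(1/4)^2}{3\sqrt\pi}\,T^3\qquad\text{and}\qquad\iint_{\cR}\left|\log\frac{|u|}{T^2}\right|db\,du\ll T^3.\]
\end{lemma}

\begin{proof}
Scaling $b$ by $T$ and $u$ by $T^2$, we may take $T=1$. Substitute $u=b^2s$. Then \eqref{bound} becomes $|b|<|s(1-s)|^{-1/4}$, and $db\,du=b^2\,db\,ds$. For each sign of $b$, an interval $I$ of values of $s$ thus contributes the area
\[\frac13\int_I|s(1-s)|^{-3/4}\,ds.\]
For $I=(0,1)$ this beta integral equals $\gamma:=\Gamma(1/4)^2/(3\sqrt\pi)$. For $I=(-\infty,0)$ and for $I=(1,\infty)$ it equals $\Gamma(1/4)\Gamma(1/2)/(3\Gamma(3/4))=\gamma/\sqrt2$.

There are four real roots when $b<0$ and $0<s<1$, two when $s<0$, and none otherwise. The three areas are therefore $\gamma$, $\sqrt2\gamma$, and $(1+\sqrt2)\gamma$. Inserting the weight $\bigl|\log|u|\bigr|$ multiplies the last integrand by $O(1+\bigl|\log|s|\bigr|+\bigl|\log|1-s|\bigr|)$, and the integral still converges.
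\end{proof}

\subsection{Proof of Proposition \ref{count}}

By Lemma \ref{errors}(a), we may count in the part $\cR'$ of $\cR$ where $|b|\le H$. Then $a^2<|u|\le2H^2$, so $a<2H$. Let $\cA$ be the set of positive integers which lie in the class prescribed for $a$ and are not divisible by the square of an odd prime. For $a\in\cA$ put
\[\cR_a=\{(b,c)\in\bR^2:(b,ac)\in\cR',\ |c|>a\}.\]

For an integral point of $\cR_a$, let $n$ be the product of the odd primes $p$ with $p^2\mid c$ or $p^2\mid v$. Condition \eqref{sqfree} says that $n=1$, and it is detected by $\sum_{m\mid n}\mu(m)$. We restrict this sum to $m\le\sqrt H$. This changes nothing unless $n>\sqrt H$. In that case $n=k_1k_2$ with $k_1^2\mid u$ and $k_2^2\mid v$, so the triple falls under Lemma \ref{errors}(b), and the sum changes by at most $d(n)\ll_\ep T^\ep$. The total change is thus negligible.

Let $p$ be odd, and consider the $p^4$ pairs $(b,c)$ modulo $p^2$. Exactly $p^2$ of them have $p^2\mid c$. Exactly $p^2$ have $p^2\mid b^2-ac$: if $p\nmid a$ then $b$ determines $c$, and if $p\,\|\,a$ the condition is that $p\mid b$ and $p\mid c$. Exactly $p$ pairs have both properties. Hence, for odd square-free $m$, the condition $m\mid n$ and the prescribed class modulo $q$ select
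\[\rho(m)=\prod_{p\mid m}(2p^2-p)\le m^2d(m)\]
classes of $(b,c)$ modulo $qm^2$. This number does not depend on $a$.

On $\cR_a$ we have $|b|,|c|\le2H^2/a$. Also $H^2/(am^2)\ge1/2$ for $a<2H$ and $m\le\sqrt H$. By (II), each of these classes therefore has
\[\frac{\Area(\cR_a)}{q^2m^4}+O\left(\frac{H^2}{am^2}\right)\]
points in $\cR_a$. The errors add up to $\ll\sum_{a<2H}\sum_{m\le\sqrt H}d(m)H^2/a\ll_\ep H^{5/2+\ep}$, which is negligible. Up to a negligible quantity, our count is thus
\begin{equation}\label{product}
\frac1{q^2}\Biggl(\sum_{\substack{m\le\sqrt H\\ m\text{ odd}}}\frac{\mu(m)\rho(m)}{m^4}\Biggr)\Biggl(\sum_{a\in\cA}\Area(\cR_a)\Biggr).
\end{equation}

The sum over $m$ equals $\prod_{p>2}(1-(2p-1)p^{-3})+O_\ep(H^{-1/2+\ep})$. In the sum over $a$, the substitution $u=ac$ gives
\[\sum_{a\in\cA}\Area(\cR_a)=\iint_{\cR'}\Biggl(\sum_{a\in\cA,\ a<\sqrt{|u|}}\frac1a\Biggr)db\,du.\]
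By M\"obius inversion, $\cA$ has $\delta Y+O(\sqrt Y)$ elements up to $Y$, where $\delta=q^{-1}\prod_{p>2}(1-p^{-2})$. By partial summation, the integrand is
\[\delta\max\bigl(0,\log\sqrt{|u|}\bigr)+O(1)=\delta\log T+O\left(1+\left|\log\frac{|u|}{T^2}\right|\right).\]
Moreover $\Area(\cR\setminus\cR')\ll T^4/H$ by \eqref{minmax}. Lemma \ref{area} now shows that the sum over $a$ is $\delta\Area(\cR)\log T+O(T^3)$. Substituting both sums into \eqref{product} proves the proposition. \qed

\subsection{Proof of Theorem \ref{main}}

By Theorem \ref{families} and \eqref{conductor}, each class and each field to be counted comes from a regular form in some $V_j$ satisfying \eqref{bound}. By Theorem \ref{local} and Lemma \ref{errors}, all but $O(T^3)$ of them come from generic admissible triples. Conversely, by Theorem \ref{rigid}(a) and \eqref{conductor}, every generic admissible triple satisfying \eqref{bound} gives a maximal dihedral form with $|\cC(L_F)|<X$.

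These triples fall into sets $\{\pm(a,b,c),\pm(c,b,a)\}$. By Theorem \ref{rigid}, each set gives one field and two classes, and different sets give different fields. As $|u|$ is not a square, we have $|a|\neq|c|$, so each set has exactly one member with $0<a<|c|$. The field has $r_2$ complex places exactly when this member has $(b,ac)\in\cR$.

Let $S$ be the number of admissible triples with $0<a<|c|$ and $(b,ac)\in\cR$. Applying Lemma \ref{errors}(c) once more, we obtain
\[N_{\mathrm{field}}^{(r_2)}(X)=S+O(T^3),\qquad N_{\mathrm{form}}^{(r_2)}(X)=2S+O(T^3).\]
To evaluate $S$, sum Proposition \ref{count} over the residue classes in $\Sigma$. The missing Euler factor at $2$ is $\frac34\cdot\frac58=\frac{15}{32}$, and $\Sigma$ has density $\frac{15}{512}=\frac1{16}\cdot\frac{15}{32}$. By Lemma \ref{area},
\[S=\frac1{16\,\zeta(2)}\prod_p\left(1-\frac{2p-1}{p^3}\right)\cdot\fr(r_2)\frac{\Gamma(1/4)^2}{3\sqrt\pi}\,T^3\log T+O(T^3).\]
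Since $T^3\log T=\frac{\sqrt2}2X^{3/4}\log X+O(X^{3/4})$, we conclude that
\[S=\tfrac12\kappa(r_2)X^{3/4}\log X+O(X^{3/4}),\]
which gives \eqref{forms} and \eqref{fields}. \qed

\end{document}
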